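\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{con}[theo]{Construction}
\newtheorem{remark}[theo]{Remark}

\newcommand{\ck}{\mathcal{K}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\mbbd}{\mathbb{D}}

\title{Colax adjunctions by extension\\ along the Kleisli inclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of the \emph{main colax
adjunction theorem} of Štěpán's thesis \cite[Theorem 5.3.15]{thesis}, also
published in \cite{stepan}. The theorem concerns a lax-idempotent pseudomonad
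$D$ on a 2-category $\ck$ and the inclusion $J:\ck\to\ck_D$ into its Kleisli
2-category. It says that any biadjunction $GJ\dashv H$ makes $G$ a left colax
adjoint to $JH$. In the thesis it is the source of the weak completeness of
$\ck_D$ and, dually, of the weak cocompleteness of algebras and lax morphisms
for a 2-monad.

The original proof first puts a $D$-algebra structure on each object $HL$. It
uses this structure to exhibit relative Kan liftings, builds a colax adjoint out
of them by a generalization of a theorem of Bunge \cite{bunge} and Gray
\cite{gray}, and finally compares that adjoint with $JH$. Two of the coherence
calculations occupy an appendix. However, $\ck$ and $\ck_D$ have the same
objects, so the given biadjunction already supplies a candidate for each
component of the desired colax adjunction. This suggests:

\medskip
\noindent\textbf{Question}: Can we keep these components as they are?
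\medskip

We can. The counit and one of the two modifications are available from the
start. Both swallowtail identities are inherited, because they involve the unit
only on 1-cells that come from $\ck$. What remains is to extend one
transformation and one modification along $J$, and we show that \textbf{every}
pseudonatural transformation and \textbf{every} modification between such
extends. None of the steps listed in the previous paragraph is needed.

\medskip
\noindent\textbf{The note is divided as follows}:
\begin{itemize}
\item Section \ref{SEC_background} fixes the definitions and recalls the Kleisli
biadjunction.
\item Section \ref{SEC_extension} proves the extension principle
(Proposition \ref{PROP_extension}).
\item Section \ref{SEC_main} deduces the theorem (Theorem \ref{THM_main}) and
records its special cases.
\end{itemize}

\subsection{Notational conventions}

Juxtaposition denotes composition of 1-cells and whiskering. A dot denotes
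vertical composition of 2-cells, read from right to left; it binds less tightly
than juxtaposition. Composition of transformations is written $\circ$. We omit
the associators and unitors of pseudofunctors. By the coherence theorem for
pseudofunctors \cite[Section 2.3]{gurski}, all ways of reinserting them agree.

\subsection{Relation to earlier work}

The theorem is Štěpán's, and the only earlier proof known to us is the one in
\cite{thesis,stepan}. We use no result of those texts. The ingredients of our
proof have the following origins:
\begin{itemize}
\item Lemma \ref{LEM_adjoint} is one of the standard forms of lax idempotence
\cite{kock,kanext}, and Lemma \ref{LEM_section} is an instance of Kelly's
doctrinal adjunction \cite{kelly}. We prove both. The transformation $r$ they
produce is essentially the unit in \cite[Corollary 5.3.18]{thesis}, which is
there a consequence of the theorem.
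\item Passing from $GJ$ to $G$ by means of a section of the Kleisli counit is,
up to duality, the idea behind the theorem of Blackwell, Kelly and Power on
pseudo morphisms \cite[Theorem 5.1]{bkp}.
\item Extending a transformation to newly added right adjoints by taking mates
is familiar from the universal properties of spans \cite{hermida,dpp}.
\end{itemize}
What we contribute is Proposition \ref{PROP_extension}, which we have not seen
stated for Kleisli 2-categories, and the deduction of the theorem from it.

\section{Background}\label{SEC_background}

\subsection{Transformations and adjunctions}

\begin{defi}
Let $P,Q$ be parallel pseudofunctors between 2-categories. A \emph{colax
transformation} $\alpha:P\Rightarrow Q$ has 1-cells $\alpha_X:PX\to QX$ and
2-cells $\alpha_f:\alpha_Y\,Pf\Rightarrow Qf\,\alpha_X$ for $f:X\to Y$. These
obey the \emph{unit}, \emph{composition} and \emph{local naturality} axioms,
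the last for each 2-cell $\theta:f\Rightarrow f'$:
\[
\alpha_{1_X}=1,\qquad
\alpha_{gf}=Qg\,\alpha_f\cdot\alpha_g\,Pf,\qquad
\alpha_{f'}\cdot\alpha_Y\,P\theta=Q\theta\,\alpha_X\cdot\alpha_f .
\]
It is \emph{pseudonatural} if each $\alpha_f$ is invertible. A
\emph{modification} $\Gamma:\alpha\to\beta$ is a family of 2-cells
$\Gamma_X:\alpha_X\Rightarrow\beta_X$ such that for every $f:X\to Y$:
\begin{equation}\label{EQ_mod}
\beta_f\cdot\Gamma_Y\,Pf=Qf\,\Gamma_X\cdot\alpha_f .
\end{equation}
\end{defi}

Colax transformations compose, with
$(\beta\circ\alpha)_f=\beta_f\,\alpha_X\cdot\beta_Y\,\alpha_f$, and they can be
whiskered by pseudofunctors on either side. Suppose that
$\alpha:P\Rightarrow Q$ and $\beta:R\Rightarrow S$ are pseudonatural, and that
$R,S$ take values in the domain of $P,Q$. Then the 2-cells $\alpha_{\beta_A}$
form an invertible modification:
\begin{equation}\label{EQ_interchange}
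\alpha S\circ P\beta\;\cong\;Q\beta\circ\alpha R .
\end{equation}
Indeed, its axiom at a 1-cell $u$ is the local naturality of $\alpha$ at the
2-cell $\beta_u$.

\begin{defi}
A \emph{colax adjunction} with left adjoint $F$ and right adjoint $R$, both
pseudofunctors, is given by colax transformations $\eta:1\Rightarrow RF$ and
$\epsilon:FR\Rightarrow 1$, and modifications
$\Psi:\epsilon F\circ F\eta\to 1_F$ and $\Phi:1_R\to R\epsilon\circ\eta R$. For
all objects $X$ and $L$, they must satisfy the \emph{swallowtail identities}:
\begin{align}
R\Psi_X\,\eta_X\;\cdot\;R\epsilon_{FX}\,\eta_{\eta_X}\;\cdot\;\Phi_{FX}\,\eta_X
 &=1_{\eta_X},\label{EQ_sw1}\\
\epsilon_L\,\Psi_{RL}\;\cdot\;\epsilon_{\epsilon_L}\,F\eta_{RL}\;\cdot\;
 \epsilon_L\,F\Phi_L&=1_{\epsilon_L}.\label{EQ_sw2}
\end{align}
It is a \emph{biadjunction} if $\eta,\epsilon$ are pseudonatural and $\Psi,\Phi$
are invertible.
\end{defi}

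\subsection{Free algebras for a left Kan pseudomonad}

As in the statement of the theorem in \cite{thesis}, we present lax-idempotent
pseudomonads in the form due to Marmolejo and Wood \cite{kanext}.

\begin{defi}
A \emph{left Kan pseudomonad} $(D,y)$ on a 2-category $\ck$ gives a 1-cell
$y_A:A\to DA$ for each object $A$. For each $f:A\to DB$ it gives a left Kan
extension $f^\mbbd$ of $f$ along $y_A$, exhibited by an invertible 2-cell
$\mbbd_f:f\Rightarrow f^\mbbd y_A$. There are two axioms:
\begin{itemize}
\item the identity 2-cell makes $1_{DA}$ a left Kan extension of $y_A$ along
$y_A$,
\item each $g^\mbbd:DB\to DC$ preserves the extensions $(f^\mbbd,\mbbd_f)$ with
codomain $DB$.
\end{itemize}
The \emph{Kleisli 2-category} $\ck_D$ has an object $JA$ for each object $A$ of
$\ck$. Its 1-cells $JA\to JB$ are the 1-cells $DA\to DB$ of $\ck$ that preserve
all the extensions $(f^\mbbd,\mbbd_f)$ with codomain $DA$. Its 2-cells are those
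of $\ck$. We write $U:\ck_D\to\ck$ for the forgetful 2-functor $JA\mapsto DA$,
and often omit it on 1-cells and 2-cells.
\end{defi}

Thus $\ck_D$ is the 2-category of free algebras, each labelled by its generating
object. The labels are a convenience and can be dropped, see
Remark \ref{REM_labels}.

A 1-cell $e:JA\to JB$ preserves the extension of $y_A$ along itself, so it is a
left Kan extension of $e\,y_A$ along $y_A$. In other words:
\begin{itemize}
\item[(R)] For $e:JA\to JB$ in $\ck_D$ and any $z:DA\to DB$ in $\ck$, the map
$\xi\mapsto\xi\,y_A$ is a bijection from 2-cells $e\Rightarrow z$ to 2-cells
$e\,y_A\Rightarrow z\,y_A$.
\end{itemize}

\begin{con}[The Kleisli biadjunction]\label{CON_kleisli}
By (R) and the existence of the $f^\mbbd$, restriction along $y_A$ is an
equivalence $\ck_D(JA,JB)\simeq\ck(A,DB)$. Any family of 1-cells with this
universal property is the unit of a biadjunction $J\dashv U$
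\cite[Chapter 9]{fiore}. Let us recall the part of it that we need.
\begin{itemize}
\item For $u:A\to B$ put $Ju:=(y_Bu)^\mbbd$ and
$y_u:=\mbbd_{y_Bu}:y_B\,u\Rightarrow Ju\,y_A$. By (R), there is a unique way to
complete $J$ to a pseudofunctor so that $y:1\Rightarrow UJ$ is pseudonatural.

\item For $X\in\ck_D$ put $p_X:=(1_{UX})^\mbbd:JUX\to X$ and
$\pi_X:=\mbbd_{1_{UX}}:1\Rightarrow p_X\,y_{UX}$. For $f:X\to Y$, (R) gives a
unique invertible $p_f:p_Y\,JUf\Rightarrow f\,p_X$ with
\[
p_f\,y_{UX}\cdot p_Y\,y_{Uf}\cdot\pi_Y\,f=f\,\pi_X .
\]
Uniqueness makes $p:JU\Rightarrow 1$ pseudonatural, and the equation says that
$\pi$ is a modification.

\item Let $\nu_A:1_{JA}\Rightarrow p_{JA}\,Jy_A$ be the invertible 2-cell
determined by
\begin{equation}\label{EQ_nu}
\nu_A\,y_A=p_{JA}\,y_{y_A}\cdot\pi_{JA}\,y_A .
\end{equation}
The right-hand side is a modification in $A$, by \eqref{EQ_interchange}. Its
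axiom at $u:A\to B$ is the axiom for $\nu$, whiskered by $y_A$ and precomposed
with the invertible $y_u$. So by (R), $\nu:1_J\to pJ\circ Jy$ is a modification.
\end{itemize}
\end{con}

For $X=JA$ we write $r_X:=Jy_A:X\to JUX$ and
$\nu_X:=\nu_A:1\Rightarrow p_X\,r_X$.

\begin{lemma}\label{LEM_adjoint}
There is an adjunction $r_X\dashv p_X$ in $\ck_D$ with unit $\nu_X$.
\end{lemma}
\begin{proof}
Let $X=JA$ and drop the index $X$. By (R) there are unique 2-cells
$\delta:r\Rightarrow y_{DA}$ and $\varepsilon:rp\Rightarrow 1$ with
\[
\delta\,y_A=(y_{y_A})^{-1},\qquad \varepsilon\,y_{DA}\cdot r\pi=\delta .
\]
Equation \eqref{EQ_nu} and (R) give $p\delta\cdot\nu=\pi$. Using interchange, we
get:
\begin{align*}
(p\varepsilon\cdot\nu p)\,y_{DA}\cdot\pi
 &=p\varepsilon\,y_{DA}\cdot pr\pi\cdot\nu=p\delta\cdot\nu=\pi,\\
\delta\cdot(\varepsilon r\cdot r\nu)
 &=\varepsilon\,y_{DA}\cdot rp\delta\cdot r\nu
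  =\varepsilon\,y_{DA}\cdot r\pi=\delta .
\end{align*}
Cancel $\pi$ in the first line. Whisker the second line by $y_A$ and cancel
$\delta\,y_A$. By (R), both triangle identities follow.
\end{proof}

\section{Extending along the Kleisli inclusion}\label{SEC_extension}

We first extend a single transformation, namely $Jy$. All the other extensions
will be obtained from this one.

\begin{lemma}\label{LEM_section}
The 1-cells $r_X$ underlie a colax transformation $r:1\Rightarrow JU$ with
$rJ=Jy$.
\end{lemma}
\begin{proof}
Let $f,f':X\to Y$. Transposing along $r_Y\dashv p_Y$ and composing with the
invertible 2-cell $p_{f'}\,r_X$ gives a bijection
\[
\xi\;\longmapsto\;[\xi]:=p_{f'}\,r_X\cdot p_Y\,\xi\cdot\nu_Y\,f
\]
from 2-cells $r_Y\,f\Rightarrow JUf'\,r_X$ to 2-cells
$f\Rightarrow f'\,p_X\,r_X$. Taking $f'=f$, define $r_f$ by
\begin{equation}\label{EQ_r}
[r_f]=f\,\nu_X .
\end{equation}
The \textbf{unit axiom} holds since $[1_{r_X}]=\nu_X$. For the
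\textbf{composition axiom}, let $g:Y\to Z$. Since $p_{gf}=g\,p_f\cdot p_g\,JUf$,
interchange gives:
\[
[JUg\,r_f\cdot r_g\,f]
=g\,(p_f\,r_X\cdot p_Y\,r_f)\cdot[r_g]\,f
=g\,[r_f]=gf\,\nu_X=[r_{gf}] .
\]
For \textbf{local naturality} at $\theta:f\Rightarrow f'$, use interchange and
the local naturality of $p$:
\[
[r_{f'}\cdot r_Y\,\theta]=[r_{f'}]\cdot\theta=f'\nu_X\cdot\theta
=\theta\,p_X\,r_X\cdot[r_f]=[JU\theta\,r_X\cdot r_f].
\]
Finally, the modification axiom for $\nu:1_J\to pJ\circ Jy$ at $u$ says that
$(Jy)_u$ solves \eqref{EQ_r} for $f=Ju$. Hence $r_{Ju}=(Jy)_u$.
\end{proof}

\begin{prop}[\textbf{The extension principle}]\label{PROP_extension}
Let $P,Q:\ck_D\to\cm$ be pseudofunctors into any 2-category.
\begin{enumerate}
\item[(a)] Every pseudonatural transformation $\alpha:PJ\Rightarrow QJ$ is equal
to $\widehat\alpha J$ for some colax transformation
$\widehat\alpha:P\Rightarrow Q$.
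\item[(b)] Let $\alpha,\beta:P\Rightarrow Q$ be colax transformations, with
$\beta J$ pseudonatural. Then the components of any modification
$\Gamma:\alpha J\to\beta J$ also form a modification $\alpha\to\beta$.
\end{enumerate}
The extension in (a) is unique.
\end{prop}
\begin{proof}
(a) Let $\alpha'$ be the following composite of colax transformations:
\[\begin{tikzcd}
P \arrow[r,Rightarrow,"Pr"] & PJU \arrow[r,Rightarrow,"\alpha U"] &
QJU \arrow[r,Rightarrow,"Qp"] & Q.
\end{tikzcd}\]
Using $rJ=Jy$, then \eqref{EQ_interchange}, then $Q\nu^{-1}$, we obtain an
invertible modification:
\[
\kappa:\quad \alpha'J=QpJ\circ\alpha UJ\circ PJy\;\cong\;
QpJ\circ QJy\circ\alpha\;\cong\;\alpha .
\]
Now transport $\alpha'$ along the components of $\kappa$. That is, for
$f:JA\to JB$ put:
\[
\widehat\alpha_{JA}:=\alpha_A,\qquad
\widehat\alpha_f:=Qf\,\kappa_A\cdot\alpha'_f\cdot\kappa_B^{-1}\,Pf .
\]
Conjugation by invertible 2-cells preserves the three axioms, so
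$\widehat\alpha$ is a colax transformation. The modification axiom for $\kappa$
says that $\widehat\alpha_{Ju}=\alpha_u$.

\smallskip
(b) Write $\Gamma_{JA}:=\Gamma_A$, and call a 1-cell of $\ck_D$ \emph{good} if
\eqref{EQ_mod} holds for it. Each $Ju$ is good by assumption. By the three axioms
for $\alpha$ and $\beta$, good 1-cells include the identities and are closed
under composition and isomorphism. Any $f:X\to Y$ with $X=JA$ satisfies
\[
f\;\cong\;f\,p_X\,r_X\;\cong\;p_Y\,JUf\,Jy_A ,
\]
so it is enough to show that each $p_X$ is good.

Fix $X$ and write $Y=JUX$, $p=p_X$, $r=r_X$. Both $pr\cong 1$ and $r$ are good.
Using these two facts in turn:
\begin{align*}
Qp\,\beta_r\cdot(\beta_p\cdot\Gamma_X\,Pp)\,Pr
 &=\beta_{pr}\cdot\Gamma_X\,P(pr)\\
 &=Q(pr)\,\Gamma_X\cdot\alpha_{pr}\\
 &=Qp\,(Qr\,\Gamma_X\cdot\alpha_r)\cdot\alpha_p\,Pr\\
 &=Qp\,\beta_r\cdot(Qp\,\Gamma_Y\cdot\alpha_p)\,Pr .
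\end{align*}
The 2-cell $\beta_r$ is invertible because $r$ lies in the image of $J$. Hence
the two sides of \eqref{EQ_mod} for $p$ agree after whiskering by $Pr$. But
$Pr\dashv Pp$ by Lemma \ref{LEM_adjoint}, so any 2-cell $\xi:a\,Pp\Rightarrow b$
is determined by its transpose $\xi\,Pr\cdot a\,P\nu_X$, and therefore by
$\xi\,Pr$. Thus $p$ is good.

\smallskip
For uniqueness, apply (b) to two extensions of $\alpha$ and the identity
modification. Equation \eqref{EQ_mod} then says that the extensions are equal.
\end{proof}

\section{The induced colax adjunction}\label{SEC_main}

\begin{theo}[\textbf{The main colax adjunction theorem}, Štěpán]\label{THM_main}
Let $(D,y)$ be a left Kan pseudomonad on $\ck$, and let $G:\ck_D\to\cl$ and
$H:\cl\to\ck$ be pseudofunctors. Suppose given a biadjunction $GJ\dashv H$ with
unit $c$, counit $s$ and modifications
\[
\sigma:sGJ\circ GJc\to 1_{GJ},\qquad \tau:1_H\to Hs\circ cH .
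\]
Then $G$ is a left colax adjoint to $JH$. More precisely, there is a colax
adjunction whose counit is $s$, and whose unit $\eta$ and modifications
$\Psi,\Phi$ satisfy:
\[
\eta J=Jc,\qquad \Psi J=\sigma,\qquad \Phi=J\tau .
\]
In particular, the counit is pseudonatural and both modifications are
invertible.
\end{theo}
\begin{proof}
\textbf{The unit}: By Proposition \ref{PROP_extension}(a), the pseudonatural
transformation $Jc:J\Rightarrow JHGJ$ extends to a colax transformation
$\eta:1\Rightarrow JHG$.

\textbf{The modifications}: Since $\eta JH=JcH$, we may take
\[
\Phi:=J\tau:1_{JH}\to JHs\circ\eta JH .
\]
Since $(sG\circ G\eta)J=sGJ\circ GJc$, we may regard $\sigma$ as a modification
$(sG\circ G\eta)J\to 1_GJ$. By Proposition \ref{PROP_extension}(b), the 2-cells
$\Psi_{JA}:=\sigma_A$ form a modification $sG\circ G\eta\to 1_G$.

\textbf{The swallowtail identities}: At $X=JA$ we have $\eta_X=Jc_A$, and so
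$\eta_{\eta_X}=J(c_{c_A})$. The left-hand sides of \eqref{EQ_sw1} and
\eqref{EQ_sw2} are therefore:
\begin{gather*}
J\bigl(H\sigma_A\,c_A\;\cdot\;Hs_{GJA}\,c_{c_A}\;\cdot\;\tau_{GJA}\,c_A\bigr),\\
s_L\,\sigma_{HL}\;\cdot\;s_{s_L}\,GJc_{HL}\;\cdot\;s_L\,GJ\tau_L .
\end{gather*}
They are identities by \eqref{EQ_sw1} and \eqref{EQ_sw2} for the biadjunction
$GJ\dashv H$.
\end{proof}

\begin{remark}[Special cases]
The last sentence of the theorem is the refinement noted in
\cite[Remark 5.3.16]{thesis}. We also have the following:
\begin{itemize}
\item If $J$ is a 2-functor, $s$ is 2-natural and $\sigma,\tau$ are identities,
then the colax adjunction has a 2-natural counit and identity modifications.
This is the version for left Kan 2-monads \cite[Remark 5.3.23]{thesis}.
\item If each $p_X$ is an equivalence, as happens for pseudo-idempotent $D$,
then each $r_f$ is invertible by \eqref{EQ_r}. The construction in
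Proposition \ref{PROP_extension}(a) then makes $\eta$ pseudonatural, and we
obtain a biadjunction $G\dashv JH$.
\end{itemize}
\end{remark}

\begin{remark}[Dropping the labels]\label{REM_labels}
In \cite{thesis}, $\ck_D$ is a full sub-2-category of the 2-category of
algebras. It differs from ours only if $DA=DA'$ for some $A\neq A'$, in which
case we keep several isomorphic copies of the same algebra. The theorem passes
to the unlabelled version as follows.

Apply it to the composite of $G$ with the 2-functor that forgets the labels.
Choose one copy of each algebra, and use the components of $\eta$ and $\Psi$ at
the chosen copies. For $L\in\cl$, let $e$ be the identity of the algebra $JHL$,
viewed as an isomorphism from the chosen copy to the copy labelled by $HL$.
Replace $\Phi_L$ by the invertible 2-cell $JHs_L\,\eta_e\cdot\Phi_L$. The
modification axiom for $\Phi$ and the identity \eqref{EQ_sw1} persist by the
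composition axiom for $\eta$. The identity \eqref{EQ_sw2} persists by the
modification axiom for $\Psi$ at $e$.
\end{remark}

\end{document}
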